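\documentclass[12pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\FN}{F_N}
\newcommand{\R}{\mathbb R}
\newcommand{\CA}{\mathcal A}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\barCVN}{\overline{\mathrm{CV}}_N}
\newcommand{\Tobs}{\widehat T^{\mathrm{obs}}}
\newcommand{\ssm}{\smallsetminus}
\def\epsilon{\varepsilon}
\def\bar{\overline}
\def\hat{\widehat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\numberwithin{equation}{section}

\begin{document}

\title{Observers' topology and the dual lamination of an $\R$-tree:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coulbois, Hilion and Lustig proved that two very small minimal
$\FN$-trees with dense orbits have the same dual lamination if and only
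if their compactifications are equivariantly homeomorphic for the
observers' topology. We give a short proof which starts from the
definition of the lamination. It uses neither bounded backtracking nor
simplicial approximation, and it assumes nothing about the
Levitt--Lustig map $\CQ$. The main step is to show that one explicit
subset of the tree is totally bounded, by counting the edges of a
forest. The existence and continuity of $\CQ$, and the description of
its fibers, follow directly.
\end{abstract}

\section*{Introduction}

A measured geodesic lamination on a hyperbolic surface has a dual
$\R$-tree. Replacing the measure by another one of full support may
change the metric of this tree, but does not change which points lie
between which. Coulbois, Hilion and Lustig \cite{CHL07} found the
corresponding statement for actions of a free group $\FN$ of finite rank
$N\geq2$.

\smallskip

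Let $T$ be an $\R$-tree, not reduced to a point, on which $\FN$ acts by
isometries, and let $\|g\|_T$ denote the translation length of $g$. The
role of the geodesic lamination is played by the \emph{dual algebraic
lamination} of \cite{CHL08},
\[
L^2(T)=\bigcap_{\epsilon>0}
\overline{\{(g^{-\infty},g^{+\infty})\mid g\neq1,\ \|g\|_T<\epsilon\}},
\]
where closures are taken in the space of pairs of distinct points of
$\partial\FN$. We write $\Tobs$ for the union of the metric completion
and the Gromov boundary of $T$, with the \emph{observers' topology}
recalled in \S\ref{sec:obs}. The main result of \cite{CHL07} is the
following.

\begin{thmI}
Let $T_0$ and $T_1$ be $\R$-trees with very small minimal $\FN$-actions
with dense orbits. The following are equivalent:

\smallskip\noindent
(1) $L^2(T_0)=L^2(T_1)$.

\smallskip\noindent
(2) There is an $\FN$-equivariant homeomorphism $\Tobs_0\to\Tobs_1$.

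\smallskip\noindent
Any homeomorphism as in (2) maps $T_0$ bijectively onto $T_1$.
\end{thmI}

It has a consequence for compactified Outer space $\barCVN$, the space of
projective length functions of very small minimal trees.

\begin{thmII}
If $T_0$ and $T_1$ satisfy the conditions of Theorem~I, then for every
$\lambda\in[0,1]$ the function
$\lambda\|\cdot\|_{T_1}+(1-\lambda)\|\cdot\|_{T_0}$ defines a point of
$\barCVN$.
\end{thmII}

Theorem~I comes down to finding a continuous equivariant surjection
$\CQ:\partial\FN\to\Tobs$ whose fibers are given by $L^2(T)$. The known
proof has four stages. One first establishes bounded backtracking
\cite{BFH97,GJLL98}; the argument of \cite{BFH97} approximates $T$ by
simplicial trees, which is possible by Rips theory \cite{BF94}. One then
finds bases of $\FN$ with arbitrarily small backtracking, and uses them
to construct $\CQ$ \cite{LL03}. Next, the fibers are identified with
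$L^2(T)$ by way of a third lamination, defined by recurrent words
\cite{CHL08}. Finally, continuity is proved by means of inferior limits
\cite{CHL07}. The unified account of Guirardel and Horbez \cite{GH},
which covers free products, also relies on bounded backtracking.

\smallskip

We replace these stages by one statement about one fixed basis $\CA$.
Choose $P\in T$ and let $K$ be the finite tree
$\bigcup_{a\in\CA}[P,aP]$. Then
\begin{center}
\emph{the union of the sets $uK\cap vK$, over all reduced products
$u^{-1}\cdot v$,\\ is totally bounded.}
\end{center}
If it were not, we could draw on $K$ a forest with more edges than
vertices, in the sense of Lebesgue measure (\S\ref{sec:finite}). From
this statement we obtain $\CQ$ directly as the limit of the orbit map,
and we read off its fibers (\S\ref{sec:Q}).

\smallskip

Apart from textbook material we quote a single fact, which serves only to
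translate the hypothesis: \emph{in a very small minimal $\FN$-tree with
dense orbits, no non-trivial element fixes two distinct points}
(\cite[Proposition~I.10]{GL95}, \cite[Lemma~4.2]{LL03}). One says that
such a tree has \emph{trivial arc stabilizers}.

\bigskip

\noindent{\em Relation to earlier work:}

\smallskip\noindent
(1) The map $\CQ$ is due to Levitt and Lustig \cite{LL03}. The results of
\S\ref{sec:Q}, and the idea of viewing $\Tobs$ as a quotient of
$\partial\FN$, come from \cite{LL03,CHL08,CHL07}. The argument of
\S\ref{sec:II} is essentially that of \cite{CHL07}.

\smallskip\noindent
(2) The statement displayed above is a form of the compactness of the
\emph{heart} of $T$. In \cite{CHL09} the heart is defined and studied by
means of $\CQ$ and of the results of \cite{CHL08,CHL07}, and the link
between compact subtrees and the values of $\CQ$ already appears there.
Our contribution is the direct proof of Proposition~\ref{prop:H}, which
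allows this order to be reversed.

\smallskip\noindent
(3) The two lemmas of \S\ref{sec:finite} are classical, and are proved
for completeness. The first is the commutator argument of Bestvina and
Paulin \cite{Bes88,Pau88}. The second is the inequality of Gaboriau,
Levitt and Paulin for independent generators \cite{GLP94}; see also
\cite{Lev95}. The way we order the edges of the forest was suggested by
Skora's folding paths \cite{Sko}.

\smallskip\noindent
(4) The contents of \S\ref{sec:obs} are known \cite{FJ04,CHL07}. The
proof of compactness is in the spirit of Monod's treatment of the convex
topology \cite{Mon06}.

\section{Directions and the observers' topology}\label{sec:obs}

Let $\bar T$ be the metric completion of $T$, and let
$\hat T=\bar T\cup\partial T$. Any $x,y\in\hat T$ are joined by a unique
segment $[x,y]$, whose interior $(x,y)$ lies in $T$. A \emph{direction}
at $p\in\hat T$ is a component of $\hat T\ssm\{p\}$. Thus two points
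$x,y\neq p$ lie in different directions at $p$ exactly when $p\in(x,y)$.
The observers' topology is generated by all directions, and $\Tobs$ is
$\hat T$ with this topology. Two facts are immediate.

\smallskip\noindent
(a) If $p\in(x,y)$, then $p\in(x',y')$ for all $x'$ near $x$ and all $y'$
near $y$ in $\Tobs$. In particular $\Tobs$ is Hausdorff.

\smallskip\noindent
(b) Metric convergence in $\bar T$ implies convergence in $\Tobs$, and
every segment inherits from $\Tobs$ its usual topology. Hence $T$ is
dense in $\Tobs$, and convex sets are connected.

\begin{lem}\label{lem:compact}
The space $\Tobs$ is compact.
\end{lem}

\begin{proof}
By Alexander's subbase lemma, it suffices to find a common point for a
family of complements of directions which has the finite intersection
property. Each member $C$ is closed and convex. Fix $P\in T$, and let
$p_C\in C$ be the projection of $P$, so that $p_C\in[P,z]$ for all
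$z\in C$. Given two members $C,C'$, take $z\in C\cap C'$. Both $p_C$ and
$p_{C'}$ lie on $[P,z]$, and if $p_{C'}$ comes after $p_C$, then
$p_{C'}\in[p_C,z]\subset C$. So the segments $[P,p_C]$ are nested, and
the far endpoint of the closure of their union exists in $\hat T$ and
belongs to every $C$.
\end{proof}

\begin{lem}\label{lem:segments}
A homeomorphism $h:\Tobs_0\to\Tobs_1$ maps each segment $[x,y]$ onto
$[h(x),h(y)]$. If $T_0$ and $T_1$ are minimal, then $h(T_0)=T_1$.
\end{lem}

\begin{proof}
The directions at $p$ are open, connected and disjoint, so they are the
components of $\Tobs\ssm\{p\}$. Hence the relation $p\in(x,y)$ is
determined by the topology. The union of all $(x,y)$ is a non-empty
invariant subtree of $T$, so it equals $T$ when $T$ is minimal.
\end{proof}

\section{Translates of a finite tree}\label{sec:finite}

In this section $T$ is any $\FN$-tree with trivial arc stabilizers. A
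\emph{finite tree} is the convex hull of finitely many points, and
$|\cdot|$ denotes its total length. Recall that a set is \emph{totally
bounded} if for each $\delta>0$ it is covered by finitely many sets of
diameter less than $\delta$. Equivalently, its metric closure in $\bar T$
is compact.

\begin{lem}\label{lem:pairs}
Let $x\neq y$ be points of $T$. There is $\delta>0$ such that no
$g\neq1$ moves both $x$ and $y$ by less than $\delta$. Consequently, if
$H\subset T$ is totally bounded, only finitely many $g$ satisfy
$gx,gy\in H$.
\end{lem}

\begin{proof}
Rescale so that $[x,y]$ is identified with $[0,10]$. Suppose that $g$
moves $x$ and $y$ by less than $1$. As
$[gx,gy]\subset[gx,x]\cup[x,y]\cup[y,gy]$, it maps $[1,9]$ into $[0,10]$,
and it moves each point of $[1,9]$ by less than $1$. So it acts there as
a translation, of length $\|g\|_T<1$, and this length is positive unless
$g=1$. The commutator of two such elements fixes $[4,6]$, and is
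therefore trivial. Hence all such elements lie in a cyclic group
$\langle c\rangle$. If one of them is non-trivial, then $\|c\|_T>0$ and
we take $\delta=\|c\|_T$, which is less than $1$. Otherwise we take
$\delta=1$.

Now cover $H$ by finitely many sets of diameter less than $\delta$. If
$gx,g'x$ lie in one of them and $gy,g'y$ lie in one of them, then
$g^{-1}g'=1$.
\end{proof}

\begin{lem}\label{lem:forest}
Let $K$ be a finite tree, let $I_1,\dots,I_k\subset K$ be intervals, and
let $\varphi_i:I_i\to K$ be isometric embeddings. Consider the graph with
vertex set $K$ which has one edge from $t$ to $\varphi_i(t)$ for each $i$
and each $t\in I_i$. If only countably many vertices lie on cycles
(including loops and double edges), then $\sum_i|I_i|\leq|K|$.
\end{lem}

\begin{proof}
After removing finitely many points from $K$ and from the $I_i$, and
splitting the $I_i$ accordingly, we may assume that $K$ is a finite union
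of intervals of $\R$ and that each $\varphi_i$ extends to an isometry of
$\R$. These isometries generate a finitely generated virtually abelian
group. So for any $\eta>0$ this group contains a F{\o}lner set: a finite
set $E\neq\emptyset$ such that each
$E_i=\{e\in E\mid\varphi_ie\in E\}$ has at least $(1-\eta)\#E$ elements.

For all but countably many $t\in\R$, the points $e(t)$, $e\in E$, are
distinct, and those which lie in $K$ span a forest. A finite forest has
no more edges than vertices, so
\[
\sum_i\sum_{e\in E_i}\mathbf 1_{I_i}(e(t))\ \leq\
\sum_{e\in E}\mathbf 1_K(e(t)).
\]
Integrating over $t$ gives $(1-\eta)\sum_i|I_i|\leq|K|$.
\end{proof}

Fix a basis $\CA$ of $\FN$ and a point $P\in T$, and put
$K=\bigcup_{a\in\CA}[P,aP]$. For $u,v\in\FN$, let $[u,v]$ be the set of
vertices on the geodesic from $u$ to $v$ in the Cayley tree. For
$a\in\CA$ the translates $gK$ and $gaK$ share the point $gaP$. Therefore
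\begin{equation}\label{eq:chain}
[u,v]K=\bigcup_{g\in[u,v]}gK
\quad\text{is a subtree, which contains }[uP,vP].
\end{equation}
We define
\[
H=\bigcup\,\{uK\cap vK\mid u,v\in\FN,\ 1\in[u,v]\}.
\]
By translation, if $x\in uK\cap vK$, then $s^{-1}x\in H$ for every
$s\in[u,v]$.

\begin{prop}\label{prop:H}
The set $H$ is totally bounded.
\end{prop}

\begin{proof}
Suppose not. Since finite trees are compact, there is $\epsilon>0$ such
that for every finite tree $B\subset T$ some point of $H$ is at distance
more than $\epsilon$ from $B$. We construct a graph on $K$ that
contradicts Lemma~\ref{lem:forest}. Its edges, called \emph{links}, are
added in rounds. Each round starts from a finite tree $B\supset K$, the
first one from $B=K$.

\smallskip\noindent\emph{One round.}
Choose $x\in uK\cap vK$ with $1\in[u,v]$ and $d(x,B)>\epsilon$. Let
$s\in[u,v]$ maximize $d(x,sB)$. After translating $x,u,v$ by $s^{-1}$ we
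have, in addition,
\begin{equation}\label{eq:max}
d(x,gB)\leq d(x,B)\qquad\text{for all }g\in[u,v].
\end{equation}
Let $J$ be the shortest segment from $x$ to $B$, with its endpoint in $B$
removed. The subtree $[1,u]K$ contains $x$ and $P$, so it contains $J$.
For $y\in J$, let $u_y$ be the first vertex of $[1,u]$ with $y\in u_yK$,
and define $v_y\in[1,v]$ in the same way. We join the points
$u_y^{-1}y$ and $v_y^{-1}y$ of $K$ by a link.

Each $J\cap gK$ is an interval or empty, so $J$ splits into finitely many
intervals on which $u_y$ and $v_y$ are constant. The links of this round
are thus given by finitely many maps as in Lemma~\ref{lem:forest}, whose
domains have total length $|J|>\epsilon$.

With the link of $y$ we associate its \emph{trail}
$W_y=\{g^{-1}y\mid g\in[u_y,v_y]\}$, which contains $y$. We claim that
\begin{equation}\label{eq:top}
d(w,B)\leq d(y,B)\qquad\text{for all }w\in W_y.
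\end{equation}
We must show that $d(y,gB)\leq d(y,B)$ for $g\in[u_y,v_y]$, and may
assume that $y\notin gB$. Then $g\neq u_y,v_y$, so the subtree
$B\cup[1,g]K\cup gB$ avoids $y$. As $y$ lies between $x$ and $B$, it also
lies between $x$ and $gB$. Subtracting $d(x,y)$ from both sides of
\eqref{eq:max} proves the claim.

The next round starts from a finite tree containing $B$ and all
$g^{-1}J$ with $g\in[u,v]$. This tree contains all trails constructed so
far. We stop after $m$ rounds, where $m\epsilon>|K|$.

\smallskip\noindent\emph{Cycles.}
Each $g\neq1$ fixes at most one point, so only countably many points of
$T$ have a non-trivial stabilizer. To contradict Lemma~\ref{lem:forest}
it remains to show that no cycle of links passes through a point $z$
with trivial stabilizer.

Suppose that one does. Its links and their trails lie in the orbit of
$z$, which we identify with the vertex set of the Cayley tree by
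$g\mapsto g^{-1}z$. Each of these trails $W_y$ then becomes a translate
of $[u_y,v_y]$, so it is the geodesic between the two ends of its link.

Consider the latest round that contributes to the cycle, with its tree
$B$. Among its links in the cycle, take the one for which $d(y,B)$ is
largest. It is unique, because $d(\cdot,B)$ is injective on $J$. The
point $y$ lies on no other trail of the cycle: trails from earlier rounds
are contained in $B$, and those from the same round are excluded by
\eqref{eq:top}. Nor is $y$ an end of $W_y$, since these ends are in $K$.
So the other trails form a path between the ends of the geodesic $W_y$
which misses its vertex $y$. In a tree this is impossible.
\end{proof}

\section{The map $\CQ$ and its fibers}\label{sec:Q}

We now assume that $T$ has trivial arc stabilizers and dense orbits. The
base point $P\in T$ is arbitrary, and $K$ and $H$ are as above.

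\begin{prop}\label{prop:Q}
For each $X\in\partial\FN$ the limit $\CQ(X)=\lim_{g\to X}gP$ exists in
$\Tobs$. The map $\CQ:\partial\FN\to\Tobs$ is equivariant, continuous and
surjective.
\end{prop}

\begin{proof}
By compactness, it suffices for existence to show that $gP$ cannot have
two cluster points $z\neq z'$ as $g\to X$. If it does, choose $x\neq y$
in $(z,z')$. By fact (a) of \S\ref{sec:obs} there are sequences
$u_n,v_n\to X$ with $x,y\in[u_nP,v_nP]$. By \eqref{eq:chain} we have
$x\in g_nK$ for some $g_n\in[u_n,v_n]$, and $g_n\to X$. Every vertex $s$
of the ray $[g_1,X)$ lies on $[g_1,g_n]$ for large $n$, so that
$s^{-1}x\in H$. Likewise $s^{-1}y\in H$ for all vertices $s$ of some ray
ending at $X$. The two rays share infinitely many vertices, which
contradicts Lemma~\ref{lem:pairs} and Proposition~\ref{prop:H}.

Equivariance is clear. If $C$ is a closed neighborhood of $\CQ(X)$, there
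is an open neighborhood $O$ of $X$ in $\FN\cup\partial\FN$ with $gP\in C$
for all $g\in O\cap\FN$. Then $\CQ(O\cap\partial\FN)\subset C$. Since
$\Tobs$ is compact Hausdorff, hence regular, this proves continuity.

Every $z\in T$ is a metric limit of points $g_nP$ with distinct $g_n$. A
subsequence of $(g_n)$ converges to some $X\in\partial\FN$, and
$\CQ(X)=z$. So the image of $\CQ$, which is closed, contains the dense
subset $T$.
\end{proof}

\begin{prop}\label{prop:fibers}
For distinct $X,Y\in\partial\FN$, one has $(X,Y)\in L^2(T)$ if and only
if $\CQ(X)=\CQ(Y)$.
\end{prop}

\begin{proof}
Suppose that $\CQ(X)\neq\CQ(Y)$. Choose $x\neq y$ in $(\CQ(X),\CQ(Y))$,
and let $\delta$ be given by Lemma~\ref{lem:pairs}. If $g\neq1$ and
$(g^{-\infty},g^{+\infty})$ is close enough to $(X,Y)$, then by
continuity $x$ and $y$ lie in $(\CQ(g^{-\infty}),\CQ(g^{+\infty}))$. The
element $g$ fixes both ends of this segment, so it translates along it,
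and moves $x$ and $y$ by exactly $\|g\|_T$. Hence $\|g\|_T\geq\delta$,
and $(X,Y)\notin L^2(T)$.

\smallskip

Conversely, suppose that $\CQ(X)=\CQ(Y)=z$, and let $s$ be a vertex of
the line $(X,Y)$ in the Cayley tree. Any $p\in(sP,z)$ lies on $[sP,gP]$
for all $g$ close to $X$ or to $Y$. By \eqref{eq:chain}, it lies in
$uK\cap vK$ for some $u\in[s,X)$ and $v\in[s,Y)$. Thus
$s^{-1}(sP,z)\subset H$. As $H$ is bounded and contains $P$, we conclude
that $z\in\bar T$, and that $s^{-1}z$ lies in the metric closure of $H$,
which is compact.

We can therefore choose vertices $u_n\to X$ and $v_n\to Y$ on the line
such that
\[
u_n^{-1}z\to x,\quad v_n^{-1}z\to y\ \text{ metrically in }\bar T,
\qquad
u_n^{-1}\to U,\quad v_n^{-1}\to V\ \text{ in }\FN\cup\partial\FN,
\]
with $U,V\in\partial\FN$. Given $\epsilon>0$, there is $b\in\FN$ with
\[
d(bx,y)<\epsilon\qquad\text{and}\qquad bU\neq V.
\]
Indeed, $\FN x$ is dense in $\bar T$, and the elements $b$ with $bU=V$
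form at most one coset of the stabilizer of $U$, which is cyclic or
trivial. An orbit of a cyclic group is nowhere dense in $\bar T$, since
it either lies on a sphere or meets each ball in a finite set.

Put $g_n=v_nbu_n^{-1}$. For large $n$,
\[
\|g_n\|_T\leq d(g_nz,z)=d(bu_n^{-1}z,v_n^{-1}z)<\epsilon .
\]
Since $bU\neq V$, the cancellation between the reduced words $v_n$ and
$bu_n^{-1}$ is bounded. So $g_n\to Y$ and $g_n^{-1}\to X$. Since
$X\neq Y$, cyclically reducing $g_n$ removes a bounded number of letters,
and therefore $(g_n^{-\infty},g_n^{+\infty})\to(X,Y)$. As $\epsilon$ was
arbitrary, $(X,Y)\in L^2(T)$.
\end{proof}

\noindent{\em Proof of Theorem~I.}
Both trees have trivial arc stabilizers. For any choice of base points
$P_i\in T_i$, Proposition~\ref{prop:Q} gives equivariant maps
$\CQ_i:\partial\FN\to\Tobs_i$. They are quotient maps, being continuous
surjections from a compact space to a Hausdorff space. If (1) holds, they
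have the same fibers by Proposition~\ref{prop:fibers}. Hence
$\CQ_0(X)\mapsto\CQ_1(X)$ is an equivariant homeomorphism.

Conversely, let $h$ be a homeomorphism as in (2). By
Lemma~\ref{lem:segments} we have $h(T_0)=T_1$, so we may choose
$P_1=h(P_0)$. Passing to the limit in $h(gP_0)=gP_1$ gives
$h\circ\CQ_0=\CQ_1$. Thus $\CQ_0$ and $\CQ_1$ have the same fibers, and
(1) follows from Proposition~\ref{prop:fibers}.
\qed

\section{Convex combinations and Theorem II}\label{sec:II}

Identify $T_0$ with $T_1$ by a homeomorphism as in Theorem~I. We obtain
one set with two invariant metrics $d_0$ and $d_1$, which have the same
segments by Lemma~\ref{lem:segments}. Let $T_\lambda$ be this set with
the invariant metric $d_\lambda=\lambda d_1+(1-\lambda)d_0$.

\begin{prop}\label{prop:convex}
The space $T_\lambda$ is an $\R$-tree, with the same segments as $T_0$
and $T_1$.
\end{prop}

\begin{proof}
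On each segment, $d_0$ and $d_1$ are additive, and they induce the same
topology by fact (b) of \S\ref{sec:obs}. So every segment is a geodesic
for $d_\lambda$. By additivity, the Gromov product $(x,y)_w$ is the
$d_\lambda$-length of $[w,x]\cap[w,y]$. Of the two initial segments
$[w,x]\cap[w,y]$ and $[w,y]\cap[w,z]$ of $[w,y]$, the smaller is
contained in $[w,x]\cap[w,z]$. Hence
$(x,z)_w\geq\min\{(x,y)_w,(y,z)_w\}$, so the geodesic space $T_\lambda$
is $0$-hyperbolic.
\end{proof}

\noindent{\em Proof of Theorem~II.}
The tree $T_\lambda$ has the same subtrees and the same arc stabilizers
as $T_0$. So it is minimal and has trivial arc stabilizers, and in
particular it is very small. In any $\R$-tree, an isometry $g$ moves a
point $p$ by exactly its translation length if and only if
$p\in[g^{-1}p,gp]$. This condition is the same in $T_0$, $T_1$ and
$T_\lambda$. For a point $p$ that satisfies it,
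\[
\|g\|_{T_\lambda}=d_\lambda(p,gp)
=\lambda\|g\|_{T_1}+(1-\lambda)\|g\|_{T_0},
\]
as required.
\qed

\end{document}
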